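\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\topop}{top}
\DeclareMathOperator{\spn}{span}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{The structure of strategy-proof reallocation of objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Top trading cycles (TTC) has been characterized many times by strategy-proofness, individual rationality, and a third axiom. We drop the third axiom and determine all strategy-proof and individually rational rules, deterministic or random. Each is, in exactly one way, a weighted sum of TTC rules run on strongly connected exchange graphs. The weight of a graph may be negative and depends only on the reports of the agents outside it. Explicit inequalities identify the weights that can occur. Under two-way exchange only trees carry weight, so every individually rational marriage rule that is strategy-proof for both sides is a weighted sum of deferred acceptance rules on trees. We also determine all strategy-proof assignment rules without individual rationality, which requires one further building block. The results are counterparts, for private objects, of Gibbard's decomposition of strategy-proof voting lotteries.
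\end{abstract}

\section{Introduction}\label{sec:intro}

Strategy-proofness (SP) and individual rationality (IR) are the two basic requirements in the object reallocation problem of \citet{SS74}. The first asks that no agent gain by misreporting, and the second that no agent end up with an object worse than her own. Top trading cycles (TTC) meets both, and it is the only rule that does so while also satisfying Pareto efficiency \citep{Ma94}, endowments-swapping-proofness \citep{FW18}, pair efficiency \citep{Ek24}, or pair rationality \citep{EY26a}.

These theorems leave open what SP and IR permit on their own. The question matters whenever TTC cannot be used, for instance because long cycles are infeasible. The known descriptions of larger classes of rules assume nonbossiness together with anonymity or efficiency \citep{Mi02,Pa00,PU17}. Without such assumptions the class looks irregular. It contains rules in which one agent's report decides whether others may trade, and rules that give everyone her second choice when everyone could have her first \citep[Appendix]{EY26a}. Lotteries enlarge it further. In voting, \citet{Gi77} showed that all SP lotteries are built from two kinds of elementary schemes. To our knowledge, no comparable theorem was available for the allocation of objects.

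We show that TTC is the only building block. An exchange graph specifies who may receive whose endowment, and TTC can be run subject to it. Every SP and IR rule, deterministic or random, is a weighted sum of TTC rules on strongly connected exchange graphs (Theorem~\ref{thm:ir}). The weight of a graph may depend on the reports of the agents outside the graph, and on nothing else. The weights are unique, and a system of weights defines an SP and IR rule exactly when it satisfies an explicit list of linear inequalities. We assume no efficiency, symmetry, or nonbossiness.

The weights may be negative, and this is how the irregular rules arise. The rule mentioned above that assigns second choices is a sum of fifteen TTC rules with weights $+1$ and $-1$ (Example~\ref{ex:negative}). The theorem also yields the dimension of the set of SP and IR rules, and it shows that every random one is an affine combination of deterministic ones (Corollary~\ref{cor:dimension}).

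The result gives a structural link between TTC and deferred acceptance (DA), whose parallel axiomatizations are the subject of \citet{EY26a}. When only two-way exchanges are feasible, all the weight lies on trees (Corollary~\ref{cor:trees}). On a tree, TTC and DA select the same matching. \citet{Ro82b} proved that no stable marriage rule is SP for both sides. Our corollary describes what remains possible: the IR rules that are SP for both sides are the admissible weighted sums of DA rules on trees.

Finally, we drop IR. Every SP random assignment rule is built from TTC rules, now with arbitrary endowments, and from transfers in which one agent takes her favorite object in a menu at the expense of another agent (Theorem~\ref{thm:all}). Neither kind of block can be omitted.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:ttc} defines TTC on an exchange graph, and Section~\ref{sec:weights} introduces weighted sums. The theorems are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:literature} reviews earlier work. The Appendix shows that the representations cannot be simplified.

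\section{Model}\label{sec:model}

There are agents $N=\{1,\dots,n\}$, with $n\geq2$, and objects $O=\{o_1,\dots,o_n\}$. Object $o_i$ is the \textbf{endowment} of agent $i$. Each agent reports a strict ranking $P_i$ from the set $\cP$ of all rankings of $O$. For a profile $P\in\cP^n$ and $X\subseteq N$, we write $P_{-X}$ for the reports of the agents outside $X$. The best object of a nonempty set $A$ under $P_i$ is $\topop(P_i,A)$. A \textbf{top set} of $P_i$ consists of its $q$ best objects, for some $0\leq q\leq n$. An object is \textbf{acceptable} to $i$ if she ranks it strictly above $o_i$.

We identify an \textbf{allocation} with a permutation matrix whose rows are agents and whose columns are objects. The matrix $I$ gives everyone her endowment. A \textbf{rule} $\phi$ assigns to each profile a nonnegative matrix whose rows and columns sum to one. Such matrices are exactly the expectations of lotteries over allocations. A rule is \textbf{deterministic} if it always selects an allocation. Row $i$ of $\phi(P)$ is $\phi_i(P)\in\R^O$. For $v\in\R^O$ and $S\subseteq O$, let $v(S)=\sum_{a\in S}v_a$, and let $e_a$ be the unit vector of object $a$.

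A rule is \textbf{individually rational (IR)} if $\phi_i(P)$ is always zero on the objects ranked below $o_i$. It is \textbf{strategy-proof (SP)} if
\[
\phi_i(P)(S)\geq\phi_i(\tilde P_i,P_{-i})(S)
\]
for every $i$, $P$, $\tilde P_i$, and top set $S$ of $P_i$. In other words, truthful reporting is optimal for every expected utility function consistent with $P_i$. For deterministic rules these are the usual axioms.

A \textbf{trade} $y$ assigns to each profile a real $N\times O$ matrix whose rows and columns sum to zero. Thus $\phi-I$ is a trade for every rule $\phi$. A trade is IR if $y_i(P)$ is always zero on the objects ranked below $o_i$. Following \citet{Gi77}, we call a trade \textbf{localized} if, for every $i$, $P_{-i}$, and $S$, the number $y_i(P)(S)$ is the same for all reports $P_i$ of which $S$ is a top set. In that case we write $f_i(S;P_{-i})$ for the common value of $(I+y)_i(P)(S)$. A localized trade is \textbf{admissible} if every function $f_i(\,\cdot\,;P_{-i})$ is nondecreasing and submodular.

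The following restates a standard decomposition of SP \citep{Gi77,MS21}.

\begin{proposition}\label{prop:sp}
For a trade $y$, the map $I+y$ is an SP rule if and only if $y$ is localized and admissible.
\end{proposition}

\begin{proof}
Applying SP in both directions to two reports with a common top set shows that $y$ must be localized. So let $y$ be localized, fix $i$ and $P_{-i}$, and write $f=f_i(\,\cdot\,;P_{-i})$. If $i$ reports the set $B$ above object $a$, she receives $a$ with probability $f(B\cup\{a\})-f(B)$. These numbers are all nonnegative exactly when $f$ is nondecreasing.

If $f$ is submodular, replacing $B$ by $B\cap S$ can only raise the increment of an object $a\in S$. Summing over $a\in S$ shows that no report obtains $S$ with probability above $f(S)$, which is SP. Conversely, let the true ranking begin with $S,a,b$ and the misreport with $S,b,a$. SP for the top set $S\cup\{a\}$ gives
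\[
f(S\cup\{a\})\geq f(S)+f(S\cup\{a,b\})-f(S\cup\{b\}),
\]
which is submodularity.
\end{proof}

\section{Top trading cycles on exchange graphs}\label{sec:ttc}

An \textbf{exchange graph} $G$ is a set of arcs $(i,j)$ between distinct agents. The arc $(i,j)$ permits $i$ to receive $o_j$. It is \textbf{acceptable} at $P$ if $o_j$ is acceptable to $i$. We write $|G|$ for the number of arcs, $V(G)$ for the set of their endpoints, and $P_{-G}$ for $P_{-V(G)}$. Let $\cG$ be the set of nonempty exchange graphs that are strongly connected on $V(G)$.

A \textbf{cycle} $Z=(i_1,\dots,i_s)$ is \textbf{executed} when each of its agents receives the endowment of the next. Let $[Z]$ be the resulting change in the allocation matrix. Its row $i_r$ is $e_{o_{i_{r+1}}}-e_{o_{i_r}}$, with $i_{s+1}=i_1$, and its other rows are zero. A cycle of size one is a \textbf{loop} and has $[Z]=0$.

\begin{description}
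\item[\textsc{TTC on $G$.}] At each step, every remaining agent considers her endowment and the remaining objects that $G$ permits her to receive. She points to the owner of the best of them. The cycles that form are executed, and their agents leave. The procedure ends when no agent remains.
\end{description}

We denote this rule by $\TTC^G$ and its trade by $T^G=\TTC^G-I$. It is ordinary TTC applied after the forbidden objects have been moved below the endowments. It therefore inherits two properties.

\begin{description}
\item[(F1)] It is SP and IR \citep{Ro82a}. Agent $i$ receives her favorite object in $M_i^G(P_{-i})\cup\{o_i\}$, where the \textbf{menu} $M_i^G(P_{-i})\subseteq O\setminus\{o_i\}$ does not depend on her report and is empty if $i\notin V(G)$.

\item[(F2)] $\TTC^G(P)$ is the only IR allocation that uses only arcs of $G$ and is not blocked by a cycle of $G$ \citep{SS74,RP77}. A cycle blocks an allocation if executing it leaves all its agents at least as well off and one of them better off.
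\end{description}

We will use the following consequence of (F2).

\begin{description}
\item[(F3)] Let $K'\subseteq K$. Suppose that every cycle of $\TTC^K(P)$, other than a loop, either lies in $K'$ or avoids $V(K')$. Then $T^{K'}(P)$ is the sum of $[Z]$ over the cycles $Z$ of $\TTC^K(P)$ that lie in $K'$.
\end{description}

Indeed, executing only those cycles is IR and gives the agents in $V(K')$ the same objects as $\TTC^K(P)$. Hence no cycle of $K'$ blocks the result.

\section{Weighted sums}\label{sec:weights}

A designer can draw an exchange graph at random and run TTC on it. She can also let the chance of a graph depend on the reports of agents who are not in it, since those agents receive nothing from it. The next definition covers both constructions and allows negative weights as well.

\begin{definition}[Weight system]\label{def:weights}
A \textbf{weight system} $w$ consists of a function $w_G:\cP^{N\setminus V(G)}\to\R$ for each $G\in\cG$. Its \textbf{weighted sum} is
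\begin{equation}\label{eq:sum}
\phi^w(P)=I+\sum_{G\in\cG}w_G(P_{-G})\,T^G(P).
\end{equation}
The system is \textbf{admissible} if, for every $i$ and $P_{-i}$, the function
\begin{equation}\label{eq:F}
F_i(S)=\sum_{G:\;M_i^G(P_{-i})\cap S\neq\emptyset}w_G(P_{-G}),
\qquad S\subseteq O\setminus\{o_i\},
\end{equation}
is nondecreasing, submodular, and at most one.
\end{definition}

The number $F_i(S)$ is the total weight of the graphs that offer agent $i$ some object in $S$. Admissibility is a finite system of linear inequalities in the weights.

\begin{proposition}\label{prop:admissible}
For every weight system $w$, the trade $\phi^w-I$ is localized and IR. The map $\phi^w$ is an SP rule if and only if $w$ is admissible.
\end{proposition}

\begin{proof}
In the term of $G$, the rows outside $V(G)$ are zero, and the weight does not depend on the reports of the agents in $V(G)$. By (F1), the term is a localized IR trade. By (F1) again, $f_i(S;P_{-i})$ equals $F_i(S)$ if $o_i\notin S$ and equals one otherwise. This function is nondecreasing and submodular exactly when $F_i$ is nondecreasing, submodular, and at most one. Proposition~\ref{prop:sp} completes the proof.
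\end{proof}

Negative weights occur even for deterministic rules.

\begin{example}[Negative weights]\label{ex:negative}
Let $n=3$. \citet[Appendix]{EY26a} construct the following SP and IR rule. It agrees with TTC unless the first choices form a three-way cycle. In that event, let $L$ be the set of agents who find two objects acceptable. If $L$ is empty, nobody trades. If $L$ has one member, she swaps with the agent who ranks her endowment first. If $L$ has two members, they swap. If $L=N$, everyone receives her second choice.

Let $K$ be the complete graph, which is the union of two directed triangles. The rule equals $\phi^w$ for the following weights, all other weights being zero. The Appendix verifies this.
\begin{center}
\begin{tabular}{lcc}
\hline
Graph & Number of graphs & Weight\\
\hline
$K$ & 1 & $-1$\\
$K$ without one arc & 6 & $+1$\\
$K$ without two arcs of one triangle & 6 & $-1$\\
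A directed triangle & 2 & $+1$\\
\hline
\end{tabular}
\end{center}
\end{example}

Without IR, the endowments play no special role, and we need a wider set of building blocks. For an allocation $\omega$, let $T^{G,\omega}$ be the trade of TTC on $G$ when $\omega$ is treated as the endowment.

\begin{definition}[Weighted TTC trade, weighted transfer]\label{def:blocks}\
\begin{enumerate}
\item[(a)] A \textbf{weighted TTC trade} has the form $g(P_{-G})\,T^{G,\omega}(P)$, where $G\in\cG$, $\omega$ is an allocation, and $g$ is a real function.
\item[(b)] A \textbf{weighted transfer} is specified by distinct agents $i$ and $j$, an object $a$, a nonempty set $A\subseteq O$, and a real function $g$. Its row $i$ is
\[
g(P_{-\{i,j\}})\bigl(e_{\topop(P_i,A)}-e_a\bigr),
\]
its row $j$ is the negative of row $i$, and its other rows are zero.
\end{enumerate}
\end{definition}

In a transfer, agent $i$ hands $a$ to agent $j$ and takes from her the object she likes best in $A$. The report of $j$ is ignored. Both kinds of trade are localized.

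\section{Main results}\label{sec:main}

Proposition~\ref{prop:admissible} produces SP and IR rules from admissible weights. Our first theorem says that there are no others.

\begin{theorem}\label{thm:ir}
A rule $\phi$ satisfies SP and IR if and only if $\phi=\phi^w$ for an admissible weight system $w$. The system $w$ is unique, and it is integer-valued if $\phi$ is deterministic.
\end{theorem}

Section~\ref{sec:proof1} contains the proof. We draw two corollaries here.

For $G\in\cG$ and $Q\in\cP^{N\setminus V(G)}$, the \textbf{elementary rule} $(G,Q)$ runs TTC on $G$ if $P_{-G}=Q$ and selects $I$ otherwise. It is deterministic, SP, and IR. If $s_k$ is the number of strongly connected directed graphs on $k$ labeled vertices, the number of elementary rules is
\[
d_n=\sum_{k=2}^n\binom nk s_k\,(n!)^{n-k}.
\]
For example, $d_2=1$, $d_3=36$, and $d_4=6790$.

\begin{corollary}\label{cor:dimension}
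The SP and IR rules form a polytope of dimension $d_n$. Each of them is, in exactly one way, an affine combination of the elementary rules and the no-trade rule.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ir}, the set of these rules is the image of the admissible weight systems under an injective affine map. It is therefore a polyhedron, and it is bounded because rules are. The space of weight systems has dimension $d_n$. Its origin corresponds to the no-trade rule, and its unit vectors correspond to the elementary rules.
\end{proof}

Thus SP and IR impose no linear equation on the weights. Moreover, any linear identity that holds for all deterministic SP and IR rules holds for all random ones.

The second corollary concerns two-way exchange. Let $\Gamma$ be an undirected graph on $N$. A \textbf{$\Gamma$-matching rule} always selects a lottery over allocations that consist of loops and of swaps along edges of $\Gamma$. A \textbf{tree in $\Gamma$} is an exchange graph obtained from a subtree of $\Gamma$ by including both arcs of each edge. The only cycles of a tree are swaps. By (F2), TTC on a tree therefore selects the unique stable matching of that tree. This is also the outcome of DA \citep{GS62}, whichever side of the tree proposes.

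\begin{corollary}\label{cor:trees}
If a $\Gamma$-matching rule satisfies SP and IR, then its weights vanish on every graph that is not a tree in $\Gamma$. Conversely, if $\Gamma$ is bipartite, every admissible weight system supported on trees in $\Gamma$ defines a $\Gamma$-matching rule that satisfies SP and IR.
\end{corollary}

The proof is at the end of Section~\ref{sec:proof1}. To obtain the marriage problem, let $\Gamma$ join every man to every woman, read $o_j$ as partner $j$ and $o_i$ as remaining single, and ignore how agents rank their own side. The corollary then describes all IR marriage rules that are SP for both sides.

Our second theorem dispenses with IR. Here $I$ serves only as a reference allocation.

\begin{theorem}\label{thm:all}
A rule $\phi$ satisfies SP if and only if $\phi=I+y$, where $y$ is an admissible sum of weighted TTC trades and weighted transfers.
\end{theorem}

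Admissibility again imposes no hidden equations: every sum of these trades is a multiple of the difference between two SP rules (Example~\ref{ex:interior}).

\section{Proof of Theorem~\ref{thm:ir}}\label{sec:proof1}

The proof rests on two lemmas. The first computes the part of TTC on a graph that is not accounted for by its subgraphs. The second shows that a localized IR trade is determined by one number for each elementary rule.

The \textbf{dividend} of an exchange graph $H$ is
\[
D^H=\sum_{K\subseteq H}(-1)^{|H\setminus K|}\,T^K .
\]
It is an integer-valued, localized, IR trade whose rows outside $V(H)$ are zero. We will repeatedly use the fact that such an alternating sum vanishes if there is an arc of $H$ whose presence in $K$ never affects the summand.

For $H\in\cG$ and a profile $P$, the \textbf{worst pointers} are defined as follows. Each $i\in V(H)$ points to the owner of her least preferred object among those that $H$ permits her to receive. These pointers form at least one cycle, and none of them is a loop.

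\begin{lemma}[Dividend Lemma]\label{lem:dividend}\
\begin{enumerate}
\item[(a)] For every exchange graph $G$, we have $T^G=\sum_{H\in\cG,\,H\subseteq G}D^H$.
\item[(b)] Let $H\in\cG$. If all arcs of $H$ are acceptable at $P$ and the worst pointers form exactly one cycle $Z$, then $D^H(P)=(-1)^{|H|-|V(H)|}[Z]$. Otherwise $D^H(P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) M\"obius inversion gives $T^G=\sum_{H\subseteq G}D^H$, and $D^\emptyset=0$. Let $H$ be nonempty and not strongly connected, and let $H_1,\dots,H_q$ be the arc sets of its strong components. Every cycle of $H$ lies in one component. So (F3) gives $T^K=\sum_tT^{K\cap H_t}$ for all $K\subseteq H$. Each $H_t$ omits an arc of $H$, and hence $D^H=0$.

(b) Fix $P$. An unacceptable arc never affects TTC, so $D^H(P)=0$ if $H$ has one. Assume that all arcs of $H$ are acceptable, and let $W=V(H)$.

For $K\subseteq H$, consider the pointers of the agents in $W$ at the first step of TTC on $K$. Let $Z_1,\dots,Z_r$ be their cycles, loops included. Define $R(K)=[Z_1]$ if $r=1$, and $R(K)=0$ if $r\geq2$. For $X\subseteq W$, let $K-X$ be $K$ without the arcs that meet $X$. If $X$ is the set of agents in the cycles $Z_t$ with $t\in J$, then (F3) gives
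\[
T^{K-X}(P)=T^K(P)-\sum_{t\in J}[Z_t].
\]
Multiply by $(-1)^{|J|}$ and sum over $J\subseteq\{1,\dots,r\}$. The right side becomes $R(K)$. Hence
\begin{equation}\label{eq:R}
R(K)=\sum_{X\subseteq W}\chi_X(K)\,T^{K-X}(P),
\end{equation}
where $\chi_X(K)=(-1)^p$ if $X$ is the set of agents in $p$ of the cycles, and $\chi_X(K)=0$ if $X$ is not a union of cycles.

Now multiply \eqref{eq:R} by $(-1)^{|H\setminus K|}$ and sum over $K\subseteq H$. The set $X=\emptyset$ contributes $D^H(P)$, and $X=W$ contributes zero. For any other $X$, strong connectivity provides an arc of $H$ from $W\setminus X$ into $X$. This arc does not affect $K-X$. Nor does it affect $\chi_X(K)$, which depends only on the pointers of the agents in $X$. So $X$ contributes zero, and
\[
D^H(P)=\sum_{K\subseteq H}(-1)^{|H\setminus K|}R(K).
\]

Sum over the outgoing arcs of one agent at a time. If she has none in $K$, she forms a loop and $R(K)=0$. If she has an arc in $K$ that is better than her worst arc in $H$, then adding or removing the worst arc leaves her pointer unchanged, and these terms cancel in pairs. The only surviving $K$ consists of the worst pointers. It has $|W|$ arcs, which gives the formula.
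\end{proof}

For each $H\in\cG$, fix a cycle of $H$ and an agent $r(H)$ on it. Fix also reports $P^H$ of the agents in $V(H)$ with two properties: their acceptable arcs are exactly the arcs of $H$, and the chosen cycle is the only cycle of the worst pointers. Such reports exist, because each agent off the cycle can rank last among her acceptable arcs the first arc of a shortest path to the cycle. The \textbf{test values} of a trade $y$ are the numbers
\[
y_{r,o_r}(P^H,Q),\qquad H\in\cG,\quad r=r(H),\quad Q\in\cP^{N\setminus V(H)}.
\]

\begin{lemma}[Walking Lemma]\label{lem:walk}
A localized IR trade whose test values are all zero is identically zero.
\end{lemma}

\begin{proof}
Let $y\neq0$ be a localized IR trade. Among the profiles at which $y$ is nonzero, choose $P$ with the fewest acceptable arcs. Throughout the proof we consider profiles $P'$ with the same acceptable arcs as $P$.

If agent $j$ finds no object acceptable, then $y_j(P')=0$, and we set $\lambda_j=0$. Otherwise, let her point to the owner $\pi(j)$ of her worst acceptable object. If she moves $o_{\pi(j)}$ just below her endowment, $y$ becomes zero by the choice of $P$. This change preserves her top sets that exclude $o_{\pi(j)}$. Since $y$ is localized, $y_j(P')$ is zero on all objects above $o_{\pi(j)}$. IR and the zero row sum then give
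\[
y_j(P')=\lambda_j\bigl(e_{o_{\pi(j)}}-e_{o_j}\bigr).
\]
The number $\lambda_j$ is the sum of $y_j(P')$ over the objects acceptable to $j$. These objects form a top set. Hence $\lambda_j$ does not change when $j$ switches to another report with the same acceptable objects.

The zero column sums say that $\lambda_k=\sum_{j:\pi(j)=k}\lambda_j$ for every $k$. Induction from the agents to whom nobody points shows that $\lambda$ is zero off the cycles of $\pi$. It is therefore constant on each cycle. Call $j$ \emph{active} if $\lambda_j\neq0$. We have established the following move:
\begin{quote}
An active agent may switch to any report with the same acceptable objects. At the new profile her pointer lies on a cycle, and both she and the agent to whom she points are active.
\end{quote}
Repeating the move, we can pass activity along any walk of acceptable arcs that starts at an active agent. Each agent on the walk may use any report, with her given acceptable objects, that points along the arc taken.

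Let $i$ be active at $P$. Let $W$ be the set of agents reachable from $i$ by acceptable arcs, and let $H$ be the set of acceptable arcs of the agents in $W$. Every arc of $H$ is traversed by some walk from $i$, and at that moment it lies on a cycle. Hence $H\in\cG$ and $V(H)=W$.

Pass activity to $r=r(H)$. Then treat the agents $v\in W\setminus\{r\}$ in nonincreasing order of their distance from $r$ in $H$. To treat $v$, first walk from $r$ to $v$ along a shortest path. Then walk from $v$ back to $r$ along the worst pointers of $P^H$, with each departing agent $j$ reporting $P^H_j$. The return is possible because the only cycle of these pointers contains $r$.

An agent treated before $v$ is at least as far from $r$ as $v$ is, so she is not on the outward path. If she is on the return path, she repeats her report. Thus, once all agents have been treated, every $j\in W\setminus\{r\}$ reports $P_j^H$, and $r$ is active. Finally let $r$ report $P_r^H$. The profile is now $(P^H,P_{-H})$, and its test value is $-\lambda_r\neq0$.
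\end{proof}

The two lemmas give the linear part of the theorem, which we state separately for use in the next section.

\begin{proposition}\label{prop:span}
Every localized IR trade $y$ equals $\phi^w-I$ for exactly one weight system $w$. If $y$ is integer-valued, so is $w$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dividend}(a),
\begin{equation}\label{eq:c}
\phi^w(P)-I=\sum_{H\in\cG}c_H(P_{-H})\,D^H(P),
\qquad
c_H(P_{-H})=\sum_{G\in\cG,\,G\supseteq H}w_G(P_{-G}).
\end{equation}
The second equation defines a weight system $c$, because $V(G)\supseteq V(H)$ in every term. It can be solved uniquely for $w_H$ by downward induction on $|H|$, and the solution is integer-valued when $c$ is. It therefore suffices to prove the proposition for the coefficients $c$.

Consider the test value of $\sum_Kc_KD^K$ at $(P^H,Q)$. If the term of $K$ contributes, then $r(H)\in V(K)$ and, by Lemma~\ref{lem:dividend}(b), all arcs of $K$ are acceptable. Since $K$ is strongly connected and the acceptable arcs of the agents in $V(H)$ are those of $H$, we have $K\subseteq H$. The term of $H$ itself contributes $\pm c_H(Q)$, with a sign given by Lemma~\ref{lem:dividend}(b).

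By induction on $|H|$, there is thus exactly one system $c$ for which $\sum_Kc_KD^K$ has the same test values as $y$. This system is integer-valued if $y$ is. The difference between $y$ and $\sum_Kc_KD^K$ is a localized IR trade with zero test values, so it is zero by Lemma~\ref{lem:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ir}]
Let $\phi$ satisfy SP and IR. By Proposition~\ref{prop:sp}, $\phi-I$ is a localized IR trade. By Proposition~\ref{prop:span}, $\phi=\phi^w$ for a unique $w$, which is integer-valued if $\phi$ is deterministic. Proposition~\ref{prop:admissible} shows that $w$ is admissible, and it also gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Call a matrix \emph{$\Gamma$-symmetric} if its entries $(i,o_j)$ and $(j,o_i)$ are equal for all distinct $i,j$, and are zero when $\{i,j\}$ is not an edge of $\Gamma$. The outcomes of a $\Gamma$-matching rule are $\Gamma$-symmetric. So are $T^K(P)$ and $D^K(P)$ when $K$ is a tree in $\Gamma$.

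Let $c$ be the coefficients in \eqref{eq:c} of an SP and IR $\Gamma$-matching rule $\phi$. Suppose that $c_H(Q)\neq0$ for some $H\in\cG$ that is not a tree in $\Gamma$, and choose such a pair $(H,Q)$ with $|H|$ minimal. A strongly connected graph all of whose cycles are swaps along edges of $\Gamma$ is a tree in $\Gamma$. So $H$ has a cycle $Z$ that is not such a swap.

Let the agents outside $V(H)$ report $Q$. Let those in $V(H)$ report so that their acceptable arcs are $H$ and the only cycle of the worst pointers is $Z$. As in the proof of Proposition~\ref{prop:span}, only graphs $K\subseteq H$ contribute to the rows in $V(H)$. On these rows, $\phi-I$ therefore equals $\pm c_H(Q)[Z]$ plus a combination of dividends of trees in $\Gamma$. Restricting attention to the agents in $V(H)$ and their endowments, we conclude that $[Z]$ is $\Gamma$-symmetric, which is false.

Hence $c$ is supported on trees in $\Gamma$. Every strongly connected subgraph of such a tree is again one, so downward induction in \eqref{eq:c} shows that the same holds for $w$.

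Conversely, let $w$ be admissible and supported on trees in $\Gamma$. Then $\phi^w$ is an SP and IR rule with $\Gamma$-symmetric outcomes. Each outcome is a fractional matching of $\Gamma$, and a fractional matching of a bipartite graph is a lottery over matchings.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:proof2}

We reduce the theorem to a question about linear dependence among vectors, one for each agent. The following lemma answers that question.

Let $V_1,\dots,V_k$ and $E$ be finite-dimensional real vector spaces. For each $l$, fix a linear map $v_l\mapsto\bar v_l$ from $V_l$ to $E$, with image $E_l$. Write $E_J=\sum_{l\in J}E_l$, and fix a subspace $E_0\subseteq E$. Call $J\subseteq\{1,\dots,k\}$ \textbf{tight} if $E_0\subseteq E_J$ and $\dim E_J=|J|$. For tight $J$, let $\det_J$ be the determinant of the vectors $(\bar v_l)_{l\in J}$ in a fixed basis of $E_J$, with $\det_\emptyset=1$.

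\begin{lemma}[Determinant Lemma]\label{lem:det}
Let $\gamma$ be a multilinear form on $V_1\times\dots\times V_k$ that vanishes whenever $E_0\not\subseteq\spn(\bar v_1,\dots,\bar v_k)$. Then
\begin{equation}\label{eq:det}
\gamma=\sum_{J\text{ tight}}\det\nolimits_J\cdot\,\gamma_J,
\end{equation}
where each $\gamma_J$ is a multilinear form in the variables $v_l$ with $l\notin J$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, either $E_0=0$ and $\emptyset$ is tight, or $\gamma=0$. Let $k\geq1$, and write $v=(v_1,\dots,v_{k-1})$. If $\gamma(\,\cdot\,,z)$ satisfies the hypothesis for $k-1$ for every $z\in V_k$, we obtain \eqref{eq:det} by applying the induction hypothesis to each $z$ in a basis of $V_k$. This is the case when $E_k=0$, so assume $E_k\neq0$.

Consider the subspaces $E_J$ and $E_0+E_J$ with $J\subseteq\{1,\dots,k-1\}$. Choose $u\in V_k$ so that $\bar u$ avoids every one of them that does not contain $E_k$. This is possible because $E_k$ is not a finite union of proper subspaces. In particular $\bar u\neq0$. Choose a linear form $\xi$ on $V_k$ with $\xi(u)=1$.

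\medskip\noindent\emph{We may assume that $\gamma(\,\cdot\,,u)=0$.}
The form $\gamma(\,\cdot\,,u)$ satisfies the hypothesis in the quotient $E/\spn(\bar u)$. By induction, it is a sum of terms $\Delta_J\gamma_J$ of the following kind. The space $E'_J=E_J+\spn(\bar u)$ contains $E_0$ and has dimension $|J|+1$, and $\Delta_J$ is the determinant of $(\bar v_l)_{l\in J}$ and $\bar u$ in $E'_J$.

If $E_k\subseteq E'_J$, then $J\cup\{k\}$ is tight, and $\Delta_J$ is a nonzero multiple of $\det_{J\cup\{k\}}$ evaluated at $v_k=u$. If $E_k\not\subseteq E'_J$, then $E_k\not\subseteq E_0+E_J$, so $\bar u\notin E_0+E_J$. Thus $E_J\subseteq E_0+E_J\subsetneq E'_J$, which forces $E_0\subseteq E_J$ and $\dim E_J=|J|$. So $J$ is tight, and $\Delta_J$ is a nonzero multiple of $\det_J\cdot\,\xi(v_k)$ evaluated at $v_k=u$.

Hence some form of the shape \eqref{eq:det} agrees with $\gamma$ at $v_k=u$. Every form of that shape satisfies the hypothesis of the lemma, so we may subtract it from $\gamma$.

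\medskip\noindent\emph{Now $\gamma(\,\cdot\,,z)$ satisfies the hypothesis for $k-1$ for every $z\in V_k$.}
Suppose $E_0\not\subseteq\spn(\bar v_1,\dots,\bar v_{k-1})$. Choose a linear form $\theta$ on $E$ that vanishes on these $k-1$ vectors but not on $E_0$. If $\theta$ vanishes on $E_k$, then $\gamma(v,z)=0$ by hypothesis. If $\theta(\bar u)\neq0$, choose $t$ with $\theta(\bar z+t\bar u)=0$. Then $\gamma(v,z)=\gamma(v,z+tu)=0$.

In the remaining case, let $J$ be the set of $l<k$ such that $\theta$ vanishes on $E_l$. Then $E_k\not\subseteq E_J$, so $\bar u\notin E_J$. Choose $\eta$ vanishing on $E_J$ with $\eta(\bar u)=1$, and put $\theta_\varepsilon=\theta+\varepsilon\eta$. For $l\in J$, let $v_l^\varepsilon=v_l$. For $l\notin J$, choose $x_l\in V_l$ with $\theta(\bar x_l)=1$, and let
\[
v_l^\varepsilon=v_l-\frac{\theta_\varepsilon(\bar v_l)}{\theta_\varepsilon(\bar x_l)}\,x_l .
\]
For small $\varepsilon\neq0$, the form $\theta_\varepsilon$ vanishes on the images of all $v_l^\varepsilon$, does not vanish on $E_0$, and is nonzero at $\bar u$. The preceding case gives $\gamma(v^\varepsilon,z)=0$. Letting $\varepsilon\to0$ gives $\gamma(v,z)=0$, which completes the induction.
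\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\cS$ be the space of sums of weighted TTC trades and weighted transfers. Its members are localized. By Proposition~\ref{prop:sp}, it suffices to show that every localized trade $y$ belongs to $\cS$.

\medskip\noindent\textbf{Step 1: Trades that ignore an agent.}
Fix $i$ and $P_{-i}$. For $Y\subseteq O$, let $h(Y)$ be the value of $y_i(P)(Y)$ when $i$ ranks $Y$ at the bottom. It is well defined because $y$ is localized. By M\"obius inversion, $h(Y)=\sum_{\emptyset\neq A\subseteq Y}b_A$ for some numbers $b_A$. When $Y$ is ranked at the bottom, $\topop(P_i,A)\in Y$ if and only if $A\subseteq Y$. Therefore
\begin{equation}\label{eq:menus}
y_i(P)=\sum_{A\neq\emptyset}b_{i,A}(P_{-i})\,e_{\topop(P_i,A)},
\qquad
\sum_{A\neq\emptyset}b_{i,A}(P_{-i})=0 .
\end{equation}
Suppose that $y$ does not depend on the report of some agent $j$. Fix an object $a$. For $i\neq j$, we may replace $e_{\topop(P_i,A)}$ by $e_{\topop(P_i,A)}-e_a$ in \eqref{eq:menus}, and the coefficients depend only on $P_{-\{i,j\}}$. Row $j$ is the negative of the sum of the other rows. So $y$ is a sum of weighted transfers.

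\medskip\noindent\textbf{Step 2: Reduction to one menu for each agent.}
For $|A|\geq2$, let $E(A)$ be the space of vectors that are supported on $A$ and sum to zero. Fix $\beta(A)\in A$, and define
\[
\tau_A(P_i)=e_{\topop(P_i,A)}-e_{\beta(A)}.
\]
The values of $\tau_A$ span $E(A)$. Inside $\R^{\cP}$, let $\cF_0$ be the space of constants, and let $\cF_A$ be the space of functions $\xi\circ\tau_A$, where $\xi$ is a linear form on $E(A)$.

These subspaces are independent. To see this, suppose that $\sum_A\xi_A\circ\tau_A$ is constant. Swap two adjacent objects $a$ and $b$ in a ranking in which $Y$ is the set of objects below them. This gives $\sum\xi_A(e_a-e_b)=0$, where the sum is over $\{a,b\}\subseteq A\subseteq Y\cup\{a,b\}$. Induction on $|Y|$ yields $\xi_A(e_a-e_b)=0$ for all $a,b\in A$, so every $\xi_A$ is zero.

Choose a complement $\cF_*$, so that $\R^{\cP}=\cF_0\oplus\bigoplus_A\cF_A\oplus\cF_*$. Taking tensor products over the agents decomposes each entry of $y$, and hence $y$ itself, into components $y^\sigma$. Here $\sigma=(\sigma_i)_{i\in N}$, and each $\sigma_i$ is $0$, a set $A$, or $*$. The rows and columns of $y^\sigma$ sum to zero. By \eqref{eq:menus}, row $i$ of $y^\sigma$ is
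\begin{itemize}
\item independent of $P_i$ if $\sigma_i=0$,
\item a function of $P_{-i}$ times $\tau_A(P_i)$ if $\sigma_i=A$,
\item zero if $\sigma_i=*$.
\end{itemize}
So each $y^\sigma$ is a localized trade, and we may assume $y=y^\sigma$.

If some $\sigma_j=0$, Step 1 applies. Otherwise, let $J$ be the set of agents $i$ for whom $\sigma_i$ is a set $A_i$, and write $E_i=E(A_i)$ and $\tau_i=\tau_{A_i}(P_i)$. The rows outside $J$ are zero, so we may treat each value $Q$ of $P_{-J}$ separately and multiply by its indicator at the end. For fixed $Q$, row $i\in J$ equals $\gamma_i\bigl((\tau_l)_{l\in J\setminus\{i\}}\bigr)\tau_i$, where $\gamma_i$ is a multilinear form. The columns sum to zero, and the values of $\tau_l$ span $E_l$. By multilinearity,
\begin{equation}\label{eq:relation}
\sum_{i\in J}\gamma_i(v_{-i})\,v_i=0
\qquad\text{for all }v\in\prod_{l\in J}E_l .
\end{equation}
Call a family of multilinear forms satisfying \eqref{eq:relation} a \emph{relation}.

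\medskip\noindent\textbf{Step 3: Reduction to Cramer's rule.}
Let $K\subseteq J$ and $i\in J\setminus K$ satisfy $\dim E_K=|K|$, $E_i\subseteq E_K$, and $\det_K\not\equiv0$. Put $L=K\cup\{i\}$. The vectors $(v_l)_{l\in L}$ lie in a space of dimension $|L|-1$, so Cramer's rule gives
\begin{equation}\label{eq:cramer}
\sum_{l\in L}\varepsilon_l\det(v_{L\setminus\{l\}})\,v_l=0
\end{equation}
for fixed signs $\varepsilon_l$ with $\varepsilon_i=1$. We claim that every relation is a sum of relations \eqref{eq:cramer}, each multiplied by a multilinear form in $v_{J\setminus L}$.

We use induction on the size of $J_1=\{l:\gamma_l\neq0\}$. Pick $i\in J_1$. Since $\gamma_i$ does not depend on $v_i$, equation \eqref{eq:relation} shows that $\gamma_i$ vanishes whenever $E_i$ is not contained in the span of $(v_l)_{l\in J_1\setminus\{i\}}$. Apply Lemma~\ref{lem:det} with $E_0=E_i$ and $V_l=E_l$ for $l\in J\setminus\{i\}$, taking $\bar v_l=v_l$ for $l\in J_1$ and $\bar v_l=0$ otherwise. After discarding zero determinants, we get $\gamma_i=\sum_K\det_K\cdot\,\gamma_K$, where each $K\subseteq J_1\setminus\{i\}$ is as above. For each $K$, subtract $\gamma_K$ times \eqref{eq:cramer}. The new relation has $\gamma_i=0$, and its coefficients outside $J_1$ are still zero. This proves the claim.

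\medskip\noindent\textbf{Step 4: Cramer's rule is a trade from an endowment.}
Let $C(v)$ be the matrix whose row $l\in L$ is the term of $l$ in \eqref{eq:cramer} and whose other rows are zero. It is multilinear in $(v_l)_{l\in L}$. By Steps 2 and 3, it remains to show that $g(P_{-L})\,C(\tau)\in\cS$ for every real function $g$.

Since $\det_K\not\equiv0$, we can choose a vector $e_a-e_b$ with $a,b\in A_l$ for each $l\in K$ so that these vectors are linearly independent. The corresponding edges $\{a,b\}$ form a forest on $O$. Choose any $\omega(i)\in A_i$, and root every tree of the forest, with $\omega(i)$ as one of the roots. For $l\in K$, let $\omega(l)$ be the endpoint of her edge that is farther from the root. The objects $\omega(l)\in A_l$, for $l\in L$, are distinct. Extend $\omega$ to an allocation.

For each $l\in L$, write
\[
\tau_l=\bigl(e_{\topop(P_l,A_l)}-e_{\omega(l)}\bigr)+\bigl(e_{\omega(l)}-e_{\beta(A_l)}\bigr),
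\]
and expand $g\,C(\tau)$ by multilinearity. Both summands lie in $E_l$, and the scalar in row $l$ never depends on $P_l$. So every term of the expansion is a localized trade.

A term that uses the second summand for some agent ignores her report, and it belongs to $\cS$ by Step 1. In the one remaining term, row $l$ is a multiple of $e_{\topop(P_l,A_l)}-e_{\omega(l)}$. Since $\omega(l)\in A_l$, this trade is IR for the endowment $\omega$. By Proposition~\ref{prop:span}, it is a sum of weighted TTC trades.
\end{proof}

\section{Summary and related literature}\label{sec:literature}

We have described all SP and IR reallocation rules as weighted sums of TTC rules (Theorem~\ref{thm:ir}), and all SP assignment rules by adding transfers (Theorem~\ref{thm:all}). The descriptions solve the equality constraints of SP completely and leave its inequality constraints as explicit conditions on the weights. They do not provide a trading procedure that generates exactly the deterministic rules.

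The closest result in spirit is that of \citet{Gi77}, who showed that every SP voting lottery is a probability mixture of unilateral and duple schemes. His theorem does not apply here, because our agents are indifferent among allocations that give them the same object. Transfers resemble his unilateral schemes, and swaps resemble his duples. Trades on larger graphs have no counterpart in voting, and our weights are signed where his are probabilities. \citet{PU15} ask when a random mechanism is a lottery over deterministic mechanisms with the same properties. Corollary~\ref{cor:dimension} shows that an affine decomposition always exists for SP and IR.

The characterizations of \citet{Ma94}, \citet{FW18}, \citet{Ek24}, and \citet{EY26a} each select one point of the polytope that we describe. \citet{Mi02} obtains TTC and the no-trade rule from SP, IR, anonymity, and nonbossiness. \citet{Pa00} and \citet{PU17} describe classes of deterministic rules that are efficient and group strategy-proof. Exchange under restrictions on the permitted trades is studied by \citet{Pa03,Pa07} and, for TTC on undirected graphs, by \citet{EY26b}. Our contribution is that restricted TTC rules generate all the others.

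The closest earlier argument is that of \citet{Se16}, which \citet{EY26a} state as their second elevator lemma. It shows that two distinct deterministic SP and IR rules disagree about executing some cycle whose agents accept only the next object. Lemma~\ref{lem:walk} is an identification result of this kind. For lotteries, cycles no longer suffice (Example~\ref{ex:cycles}), and Corollary~\ref{cor:dimension} shows that all $d_n$ test values are needed. The truncation with which that lemma's proof begins is familiar from \citet{Er14} and \citet{AM19}.

In random assignment without endowments, \citet{BM01} characterize random priority for three agents, and \citet{BE25} and \citet{BZH26} determine how far that characterization extends. \citet{SP20} study SP and envy-free rules built from transfers between pairs of agents. For two-way exchange, \citet{RA20} characterize the efficient and group strategy-proof roommate rules, and \citet{Su25} searches by linear programming for marriage rules that are SP for both sides. Theorem~\ref{thm:all} and Corollary~\ref{cor:trees} need no fairness or efficiency axiom and hold for every number of agents.

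Several of our tools are borrowed. Dividends adapt those of \citet{Ha63} to exchange graphs. The move in Lemma~\ref{lem:walk} is a form of the walk on unicyclic subgraphs used in the theory of rotor-routing \citep{HLMPPW08}. The independence in Step 2 of Section~\ref{sec:proof2} is known from the theory of random choice \citep{Fa78}. That Cramer's rule generates the relations among the columns of a generic matrix goes back to \citet{BR64}, and \citet{CDG15} study maximal minors of matrices whose columns involve separate variables. We have proved directly the version that we need.

\section*{Appendix: Tightness of the representations}

We first verify Example~\ref{ex:negative}. Because weights are unique, it shows that Theorem~\ref{thm:ir} fails if they are required to be nonnegative.

\medskip\noindent\textbf{Verification of Example~\ref{ex:negative}.}
For a directed triangle $C$, let
\[
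B^C=\sum_{X\subseteq C}(-1)^{|X|}\,T^{K\setminus X}=\sum_{C\subseteq H\subseteq K}D^H,
\]
where the equality follows from Lemma~\ref{lem:dividend}(a). The weights in the table give $\phi^w-I=T^K-B^C-B^{C'}$, where $C$ and $C'$ are the two triangles.

We evaluate $B^C$ by Lemma~\ref{lem:dividend}(b). It is zero if some arc of $C$ is unacceptable. It is also zero if all arcs of $C$ are acceptable and some agent prefers her other arc, since adding that arc to $H$ changes only the sign. So $\phi^w$ agrees with TTC unless the first choices form a triangle, say $C=(1,2,3)$. In that case
\[
\phi^w-I=[C]-\sum_{X\subseteq L}(-1)^{|X|}[Z_X],
\]
where $Z_X$ is the cycle formed when the agents in $X$ point backward and the others point forward. This equals $0$ for $L=\emptyset$, equals $[(2,3)]$ for $L=\{3\}$ and for $L=\{2,3\}$, and equals $[C']$ for $L=N$. Up to rotation, these are all the cases.

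\begin{example}[Cycles do not identify a random rule]\label{ex:cycles}
Let $n=3$. Let $G$ permit only the swap of agents 1 and 2, and let $G'$ permit only the swap of agents 1 and 3. Consider the SP and IR rules
\[
\tfrac12\TTC^G+\tfrac12\TTC^{G'}
\qquad\text{and}\qquad
\tfrac12\TTC^{G\cup G'}+\tfrac12I .
\]
Every permitted swap involves agent 1, and the rules agree whenever she accepts at most one object. They therefore agree on every cycle whose agents accept only the next object. They differ when agent 1 accepts two objects and both owners accept $o_1$. She then trades with probability one under the first rule and one half under the second.
\end{example}

\begin{example}[Both blocks are needed in Theorem~\ref{thm:all}]
When all agents report the same ranking, no cycle of acceptable arcs exists for any endowment, so every weighted TTC trade is zero. The outcome of serial dictatorship varies with the common ranking. Hence transfers are needed.

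Now let $Z$ be a cycle through all agents, and let each agent accept either the next object only or nothing. Take the alternating sum over the resulting $2^n$ profiles. It vanishes for every weighted transfer, which ignores one report. For TTC on $Z$ it equals $\pm[Z]$. Hence TTC trades are needed.
\end{example}

\begin{example}[Theorem~\ref{thm:all} has no hidden equations]\label{ex:interior}
For small $\varepsilon>0$, define
\[
\phi^\circ_i(P)=\frac1n\sum_{a\in O}e_a
+\varepsilon\sum_{j\neq i}\sum_{A\neq\emptyset}\bigl(e_{\topop(P_i,A)}-e_{\topop(P_j,A)}\bigr).
\]
All entries are positive, and $\phi^\circ-I$ is a localized trade. Its function $f_i(S;P_{-i})$ is an additive function of $S$ plus $\varepsilon(n-1)$ times the number of sets $A$ that meet $S$. It is therefore strictly increasing and strictly submodular. By Proposition~\ref{prop:sp}, $\phi^\circ+\delta y$ is an SP rule for every sum $y$ of weighted TTC trades and weighted transfers, provided that $|\delta|$ is small.
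\end{example}

\end{document}
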